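\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathfrak{g}}
\newcommand{\A}{\mathfrak{a}}
\newcommand{\B}{\mathfrak{b}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\lo}{\mathfrak{l}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ric}{\mathrm{ric}}
\newcommand{\Ri}{\mathrm{Ric}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{co}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{exem}{Example}
\newtheorem{rem}{Remark}

\title{On the subgroups and the scalar curvature of\\
Einstein Lorentzian nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

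\begin{document}
\maketitle

\begin{abstract}
We prove that every simply connected nilpotent Lie group, with any left invariant
Riemannian metric, is isometrically isomorphic to a spacelike subgroup of a nilpotent
Lie group with a left invariant Einstein Lorentzian metric. Up to scaling, a single
Einstein group contains all the groups of a given dimension. The Einstein metrics come
from a variational argument and have positive scalar curvature. We also settle the
question of the sign of the scalar curvature, which is known to be nonnegative up to
nilpotency step three. We show that it can be negative, and that compact Einstein
Lorentzian nilmanifolds of both signs exist in every dimension $n\geq19$.
\end{abstract}

\section{Introduction}\label{section1}

The Einstein equation $\Ri=\la\Id$ has no solution among the left invariant Riemannian
metrics of a non abelian nilpotent Lie group \cite{milnor}. In indefinite signature it
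does have solutions (see the survey \cite{CR3}). Those with $\la\neq0$ are hard to find,
because all the derivations of the Lie algebra must then be traceless \cite{CR1}. Conti
and Rossi gave the first ones in \cite{CR1}, among them a Lorentzian metric in dimension
$8$ with $\la>0$. In \cite{CR2} they obtained classifications for nice Lie algebras of
dimension $8$ and $9$, and existence in every dimension $\geq8$ when the signature is not
prescribed. An example of signature $(3,4)$ is given in \cite{FFS}.

In Lorentzian signature, which for us is $(-,+,\ldots,+)$, the known results are rigidity
results. The $2$-step case is described in \cite{guediri}. Boucetta and Tibssirte
\cite{BT1} proved that an Einstein Lorentzian nilpotent Lie algebra with degenerate center
is a Ricci-flat double extension of an abelian one, and they classified the solutions up
to dimension $5$. In \cite{BT2} they proved that $\la\geq0$ in step $3$, and classified the
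$3$-step solutions whose center is a nondegenerate line. Moreover, by \cite{milnor}, a
Lorentzian solution with $\la\neq0$ is never an orthogonal product, so large examples
cannot be assembled from small ones. These works leave two problems open. Can $\la$ be
negative? And does the algebraic rigidity found in low step persist, or can an Einstein
Lorentzian nilpotent Lie group contain an arbitrary nilpotent Lie group?

We solve both problems. Our results are the following.
\begin{enumerate}
\item For each $d$ there is an Einstein Lorentzian nilpotent Lie group with $\la>0$ which
contains every simply connected Riemannian nilpotent Lie group of dimension $d$ as a
closed subgroup, isometrically up to scaling (Theorem \ref{embed}).
\item Every nilpotent Lie algebra with two generators is a quotient of an Einstein
Lorentzian nilpotent Lie algebra with $\la>0$ (Corollary \ref{quot}).
\item Every finitely generated torsion-free nilpotent group embeds in the fundamental
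group of a compact Einstein Lorentzian nilmanifold (Corollary \ref{pi1}).
\item There are compact Einstein Lorentzian nilmanifolds with $\la<0$ in every dimension
$n\geq19$ (Theorem \ref{neg}). The same holds for $\la>0$ (Corollary \ref{dimpos}).
\end{enumerate}

The method starts from the main idea of \cite{BT1}. There the Ricci operator is written as
$-\frac12\mathcal J_1+\frac14\mathcal J_2$, and the fact that there is only one timelike
direction is used to split its trace into terms of known sign. In \cite{BT1} this gives
obstructions. We use such a splitting, with the trace formula of the same paper, to prove
existence. Einstein metrics are constrained critical points of the scalar curvature
\cite{jensen}, but in indefinite signature the convexity used in the Riemannian theory is
lost, as noted in \cite{CR2}. In our Lorentzian setting only two terms have the wrong sign.
We remove them by minimizing over two scaling parameters, in the manner of Nehari's method,
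and we maximize over all the other variables.

Section \ref{section2} contains the curvature formulas and two lemmas. In Section
\ref{section3} we prove the variational existence criterion. In Section \ref{section4} we
construct Lie algebras to which it applies and deduce the embedding theorem. Section
\ref{section5} gives the solutions with negative scalar curvature and ends with two
examples.

\section{Ricci curvature of Lorentzian nilpotent Lie algebras}\label{section2}

A \emph{metric} on a real Lie algebra $\G$ is a nondegenerate symmetric bilinear form
$g=\langle\;,\;\rangle$. We identify it with a left invariant metric on the simply
connected Lie group $G$ of $\G$, and we put $|u|=|\langle u,u\rangle|^{1/2}$. Suppose that
$\G$ is nilpotent and has a rational form $\G_{\mathbb Q}$. By Malcev's theorem, for any
additive lattice $L\subset\G_{\mathbb Q}$ of maximal rank, $\exp L$ generates a cocompact
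lattice $\Gamma$ of $G$ \cite[Chapter II]{rag}. The metric then descends to the compact
nilmanifold $\Gamma\backslash G$.

Let $\G$ be nilpotent, let $(e_i)$ be an orthonormal basis and put
$\e_i=\langle e_i,e_i\rangle$. By \cite[Proposition 2.2]{BT1}, we have
$\Ri=-\frac12\mathcal J_1+\frac14\mathcal J_2$, where
\begin{equation}\label{ricci}
\begin{aligned}
\langle\mathcal J_1u,v\rangle&=\sum_i\e_i\langle[u,e_i],[v,e_i]\rangle,\\
\langle\mathcal J_2u,v\rangle&=\sum_{i,j}\e_i\e_j\langle[e_i,e_j],u\rangle
\langle[e_i,e_j],v\rangle .
\end{aligned}
\end{equation}
We write $\ric(u,v)=\langle\Ri\,u,v\rangle$. By \cite[Proposition 3.6]{BT1} (see also
\cite{lauret,CR1}), any endomorphism $E$ of $\G$ satisfies
\begin{equation}\label{trace}
\tr(\Ri\circ E)=\frac14\sum_{i,j}\e_i\e_j
\langle E[e_i,e_j]-[Ee_i,e_j]-[e_i,Ee_j],[e_i,e_j]\rangle .
\end{equation}
Taking $E=\Id$, we see that the scalar curvature $s(g)$ is given by
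\begin{equation}\label{scal}
2s(g)=-\sum_{i<j}\e_i\e_j\langle[e_i,e_j],[e_i,e_j]\rangle .
\end{equation}
We compute determinants of metrics in a fixed basis of $\G$ and we define
\[ \Psi(g)=2s(g)+\log|\det g| . \]

\begin{Le}\label{var}
Let $E$ be self-adjoint for $g$ and put $g_t=g(e^{tE}\,\cdot,\cdot)$. Then
\[ \frac{d}{dt}\Big|_{t=0}\Psi(g_t)=\tr\big((\Id-2\Ri)\circ E\big). \]
\end{Le}

\begin{proof}
The basis $(e^{-tE/2}e_i)$ is orthonormal for $g_t$. Write \eqref{scal} in this basis and
differentiate. By \eqref{trace}, the derivative of $s(g_t)$ at $0$ is $-\tr(\Ri\circ E)$.
The derivative of $\log|\det g_t|$ is $\tr E$.
\end{proof}

Following \cite{LW}, a basis $(e_i)$ is called \emph{nice} if each $[e_i,e_j]$ is a
multiple of a basis vector and if, for each $k$, the pairs $\{i,j\}$ for which $[e_i,e_j]$
is a nonzero multiple of $e_k$ are pairwise disjoint. If the basis is also orthonormal, we
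call $\e_i\e_j\e_kc^2$ the \emph{weight} of the nonzero bracket $[e_i,e_j]=ce_k$, $i<j$.
The next lemma is the diagonal case of a computation of \cite{CR2}.

\begin{Le}\label{nice}
In a nice orthonormal basis, $2\Ri(e_k)=(w_k^+-w_k^-)e_k$. Here $w_k^+$ is the sum of the
weights of the brackets with value in $\R e_k$, and $w_k^-$ is the sum of the weights of
the brackets having $e_k$ as an argument.
\end{Le}

\begin{proof}
If $u$ and $v$ are distinct basis vectors, every summand in \eqref{ricci} vanishes because
the basis is nice. Taking $u=v=e_k$ gives $\mathcal J_1e_k=w_k^-e_k$ and
$\mathcal J_2e_k=2w_k^+e_k$.
\end{proof}

We now separate the terms of \eqref{scal} according to their sign. Suppose that
$\G=\R T\oplus V$ with $[T,V]\subset V$, that $g$ is Lorentzian, that $T$ is timelike and
that $V=T^\perp$. Put $e_0=T/|T|$, choose an orthonormal basis $(e_1,\ldots,e_{n-1})$ of
$V$, and denote by $u_V$ the component in $V$ of a vector $u$. Then
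\begin{equation}\label{split}
2s=\Omega+\Theta-F,
\end{equation}
where
\[ \Omega=\sum_{1\leq i<j}\langle[e_i,e_j],e_0\rangle^2,\qquad
\Theta=\sum_{j\geq1}|[e_0,e_j]|^2,\qquad
F=\sum_{1\leq i<j}|[e_i,e_j]_V|^2 . \]
These three functions of $g$ are nonnegative. Since $\sqrt F$ is the Hilbert--Schmidt norm
of the map $\Lambda^2V\to V$ induced by the bracket,
\begin{equation}\label{HS}
|[u,v]_V|\leq\sqrt F\,|u|\,|v|,\qquad u,v\in V.
\end{equation}

\section{An existence result for Einstein Lorentzian nilpotent Lie algebras}
\label{section3}

Throughout this section, $\G$ is a nilpotent Lie algebra of dimension $n$ with a vector
space decomposition
\begin{equation}\label{dec}
\G=\R T\oplus V_1\oplus\cdots\oplus V_r
\end{equation}
such that $V=V_1\oplus\cdots\oplus V_r$ satisfies $[T,V]\subset V$. We also fix an
involutive automorphism $\sigma$ of $\G$ which fixes $T$ and permutes the $V_k$. Let $\M$
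be the set of $\sigma$-invariant Lorentzian metrics for which \eqref{dec} is orthogonal and
$T$ is timelike. It is an open subset of a vector space. Put
\[ \M_1=\{g\in\M:\ \Omega(g)=\Theta(g)=1\}. \]

\begin{theo}\label{crit}
Suppose that the following conditions hold.
\begin{enumerate}
\item[$(i)$] For every $g\in\M$, the summands of \eqref{dec} are mutually orthogonal for
$\ric$.
\item[$(ii)$] The set $U=\{g\in\M_1: F(g)<2\}$ is not empty.
\item[$(iii)$] For every $c>0$, the set $K_c=\{g\in\M_1: F(g)\leq2,\ |\det g|\geq c\}$ is
compact.
\end{enumerate}
Then $\M$ contains a metric with $\Ri=\frac12\Id$.
\end{theo}

\begin{proof}
For $g\in\M$ and $\alpha,\beta>0$, let $g^{\alpha,\beta}\in\M$ be equal to
$(\alpha\beta)^{-1/2}g$ on $V$ and to $\beta^{-1}g$ on $\R T$. This multiplies $\Omega$,
$\Theta$ and $F$ by $\alpha$, $\beta$ and $\sqrt{\alpha\beta}$ respectively. Whether
$\Omega$ or $\Theta$ vanishes does not depend on $g\in\M$, so both are positive on $\M$ by
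$(ii)$. Hence $\M_1$ is a submanifold and $(g,\alpha,\beta)\mapsto g^{\alpha,\beta}$ is a
diffeomorphism from $\M_1\times(0,\infty)^2$ onto $\M$. By \eqref{split}, for $g\in\M_1$,
\begin{equation}\label{psi}
\Psi(g^{\alpha,\beta})=f(\alpha,\beta,F(g))+\log|\det g|,
\end{equation}
where
\[ f(\alpha,\beta,u)=\alpha+\beta-u\sqrt{\alpha\beta}
-\frac{n-1}2\log\alpha-\frac{n+1}2\log\beta . \]

We first minimize in $(\alpha,\beta)$. Let $0\leq u<2$. The function $\sqrt{\alpha\beta}$
is concave, so $f(\cdot,\cdot,u)$ has positive definite Hessian. Its sublevel sets in
$(0,\infty)^2$ are compact, because
$\alpha+\beta-u\sqrt{\alpha\beta}\geq(1-\frac u2)(\alpha+\beta)$. It therefore has a unique
minimum point $(\alpha(u),\beta(u))$, which depends smoothly on $u$ by the implicit
function theorem. The minimum value $\chi(u)$ satisfies
\begin{equation}\label{env}
\chi'(u)=\frac{\partial f}{\partial u}(\alpha(u),\beta(u),u)<0 .
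\end{equation}
Evaluating $f$ at $\alpha=\beta=(2-u)^{-1}$ gives $\chi(u)\leq1+n\log(2-u)$. Thus
$\chi(u)\to-\infty$ as $u\to2$.

Next we maximize $\Lambda(g)=\chi(F(g))+\log|\det g|$ on $U$. Choose $g_1\in U$ and put
$C=\{g\in U:\Lambda(g)\geq\Lambda(g_1)\}$. On $C$ we have
$\log|\det g|\geq\Lambda(g_1)-\chi(0)$, so $C\subset K_c$ for some $c>0$. By $(iii)$,
$|\det g|$ is bounded above on $C$. Hence $\chi(F)$ is bounded below on $C$, and
$F\leq2-\delta$ on $C$ for some $\delta>0$. So $C$ is a closed subset of the compact set
$K_c\cap\{F\leq2-\delta\}$, and $\Lambda$ attains its maximum at a point $g_0$ of $U$.

Put $u=F(g_0)$ and $g=g_0^{\alpha(u),\beta(u)}$. At the point
$(g_0,\alpha(u),\beta(u))$, the derivatives of \eqref{psi} in $\alpha$ and $\beta$ vanish.
By \eqref{env}, its derivative along $\M_1$ is $d\Lambda(g_0)$, which is zero since $U$ is
open in $\M_1$. So $g$ is a critical point of $\Psi|_\M$.

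Finally, let $E=\Id-2\Ri$ be computed for $g$. It is self-adjoint, it commutes with
$\sigma$, and by $(i)$ it preserves each summand of \eqref{dec}. The curve $g_t$ of Lemma
\ref{var} therefore lies in $\M$, and we get $\tr(E^2)=0$. But $E$ preserves the line
$\R T$ and the Euclidean space $V$, so it is diagonalizable over $\R$. Hence $E=0$.
\end{proof}

\section{Einstein Lorentzian nilpotent Lie algebras with positive scalar curvature}
\label{section4}

We now construct a large class of Lie algebras satisfying the hypotheses of Theorem
\ref{crit}. For $m\geq2$, let $\lo_m$ be the Lie algebra with basis
$X_0,\ldots,X_m$, $Y_0,\ldots,Y_m$, $H_1,\ldots,H_m$ and nonzero brackets
\[ [X_i,Y_j]=H_{i+j+1},\qquad[H_i,X_j]=X_{i+j},\qquad[H_i,Y_j]=-Y_{i+j}, \]
where vectors of index greater than $m$ are zero. This is a truncation of the positive
part of the loop algebra of $\mathfrak{sl}_2(\R)$. It is generated by $X_0$ and $Y_0$. It
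is graded by $\mathbb N^2$, the bidegrees of $X_i$, $Y_i$ and $H_i$ being $(i+1,i)$,
$(i,i+1)$ and $(i,i)$. It has an automorphism $\sigma$ with $\sigma X_i=Y_i$,
$\sigma Y_i=X_i$ and $\sigma H_i=-H_i$. By the \emph{degree} of a vector of bidegree
$(p,q)$ we mean $p+q$.

Let $\A$ be a finite dimensional Lie algebra, graded by $\mathbb N^2$ and generated by
$\xi\in\A_{1,0}$ and $\eta\in\A_{0,1}$. We say that $(\A,m)$ is \emph{admissible} if
$m\geq2$ and $\A$ vanishes in degrees $\geq2m-1$. This holds for all large $m$. Let $\B$ be
the subalgebra of $\A\oplus\A\oplus\lo_m$ generated by
\[ x=(\xi,\eta,X_0)\qquad\text{and}\qquad y=(\eta,\xi,Y_0), \]
and put $z=[x,y]$. We transpose the grading of the second copy of $\A$. Then $\B$ is
bigraded, with
\[ \B_{1,0}=\R x,\qquad\B_{0,1}=\R y,\qquad\B_{1,1}=\R z,\qquad\B_{2,0}=\B_{0,2}=0 . \]
The map $\sigma(a,a',l)=(a',a,\sigma l)$ is an automorphism of $\B$ exchanging $x$ and $y$.
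The projection $\B\to\lo_m$ is surjective, and it is bijective in degrees $\geq2m-1$. We
may therefore regard $X_{m-1},Y_{m-1},H_m,X_m,Y_m$ as a basis of the part of $\B$ of degree
$\geq2m-1$.

We define $\G(\A,m)=\B\oplus\R P\oplus\R Q\oplus\R T$, with the bracket of $\B$ and
\begin{gather}
\begin{gathered}
{}[y,P]=[x,Q]=T,\qquad[x,T]=X_m,\qquad[y,T]=Y_m,\\
[z,P]=X_m,\qquad[z,Q]=-Y_m,
\end{gathered}\label{hom}\\
[x,P]=Y_m,\qquad[y,Q]=X_m.\label{inhom}
\end{gather}
The vectors $P,Q,T$ commute with each other and with the part of $\B$ of degree $\geq3$,
and $[z,T]=0$. These brackets are modelled on those of the eight dimensional example of
Conti and Rossi \cite{CR1}, which is reproduced in \cite[Example 1]{BT1}.

\begin{pr}
If $(\A,m)$ is admissible, then $\G(\A,m)$ is a nilpotent Lie algebra having $\A$ as a
quotient. The map $\sigma$ extends to an automorphism with $\sigma P=Q$, $\sigma Q=P$ and
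$\sigma T=T$.
\end{pr}

\begin{proof}
On a vector space $N$ with basis $P,Q,T,X,Y$, consider the endomorphisms
\[ R_x:\ P\mapsto Y,\ Q\mapsto T,\ T\mapsto X,\qquad
R_y:\ P\mapsto T,\ Q\mapsto X,\ T\mapsto Y, \]
both vanishing on $X$ and $Y$. Their commutator sends $P$ to $X$, sends $Q$ to $-Y$, and
vanishes on $T,X,Y$. Any product of three of them is zero. So they define a nilpotent
representation of the Heisenberg algebra, which is the quotient of $\B$ by its part of
degree $\geq3$. The vectors $X-X_m$ and $Y-Y_m$ are central in the nilpotent Lie algebra
$\B\ltimes N$, and $\G(\A,m)$ is the quotient by their span.

The first projection $\B\to\A$ vanishes on $X_m$ and $Y_m$, so it extends to $\G(\A,m)$ by
sending $P,Q,T$ to zero. Since $\sigma z=-z$, the map $\sigma$ permutes the relations
\eqref{hom} and \eqref{inhom}.
\end{proof}

\begin{theo}\label{main}
If $(\A,m)$ is admissible, then $\G(\A,m)$ has a Lorentzian metric with $\Ri=\frac12\Id$
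whose restriction to $\B$ is positive definite.
\end{theo}

\begin{proof}
Write $\G=\G(\A,m)$ and $V=\B\oplus\R P\oplus\R Q$. Give $P$, $Q$ and $T$ the bidegrees
$(m,m-1)$, $(m-1,m)$ and $(m,m)$. This is a bigrading of the vector space $\G$, and all
the brackets respect it except \eqref{inhom}. We have
\begin{equation}\label{zero}
\G_{2,0}=\G_{0,2}=\G_{m+1,m-1}=\G_{m-1,m+1}=0,\qquad\G_{m,m}=\R H_m\oplus\R T.
\end{equation}
We check the conditions of Theorem \ref{crit} for $\sigma$ and for the decomposition of
$\G$ into $\R T$ and the spaces $V\cap\G_{p,q}$. Let $x^*,y^*,P^*,Q^*$ be the coordinates
along $x,y,P,Q$ in a basis made of $P,Q,T$ and a bihomogeneous basis of $\B$ containing
$x$ and $y$.

\medskip\noindent\textbf{Condition $(i)$.}
Write the bracket as $\mu_0+\mu_1+\mu_2$, where
\[ \mu_1=(x^*\wedge P^*)\otimes Y_m,\qquad\mu_2=(y^*\wedge Q^*)\otimes X_m . \]
Then $\mu_0$, $\mu_1$ and $\mu_2$ are homogeneous, of bidegrees $(0,0)$, $(-1,2)$ and
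$(2,-1)$. Let $g\in\M$, choose a bihomogeneous orthonormal basis $(e_i)$, and let $u,v$ be
bihomogeneous of distinct bidegrees. Expand \eqref{ricci} in terms of the $\mu_k$. The
terms in which the same $\mu_k$ occurs twice vanish by homogeneity. We show that the mixed
terms containing $\mu_1$ vanish. Those containing $\mu_2$ are treated symmetrically.

For $\mathcal J_2$, suppose that $\mu_1(e_i,e_j)\neq0$. Then $e_i$ and $e_j$ have bidegrees
$(1,0)$ and $(m,m-1)$, in some order. Hence $\mu_2(e_i,e_j)=0$ and
$\mu_0(e_i,e_j)\in\G_{m+1,m-1}=0$.

For $\mathcal J_1$, the values of $\mu_1$ and $\mu_2$ are orthogonal. Suppose that
$\langle\mu_1(u,e_i),\mu_0(v,e_i)\rangle\neq0$. Then $e_i$ has bidegree $(1,0)$ or
$(m,m-1)$, and $\mu_0(v,e_i)$ has bidegree $(m,m+1)$. So $v$ has bidegree $(m-1,m+1)$ or
$(0,2)$, which contradicts \eqref{zero}. The same argument applies with $u$ and $v$
exchanged.

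Thus $\ric(u,v)=0$. Finally $\ric(T,H_m)=0$, because $\ric$ is $\sigma$-invariant,
$\sigma T=T$ and $\sigma H_m=-H_m$.

\medskip\noindent\textbf{Description of $\M_1$.}
The space $\G_{m,m-1}$ is spanned by $X_{m-1}$ and $P$. So a metric $g\in\M$ is given by
the following independent data:
\begin{itemize}
\item a $\sigma$-invariant Euclidean product $g_\B$ on $\B$ for which the $\B_{p,q}$ are
orthogonal;
\item the number $\tau\in\R$ such that $P'=P-\tau X_{m-1}$ and $Q'=Q-\tau Y_{m-1}$ are
orthogonal to $\B$;
\item the positive numbers $\ell=|P'|=|Q'|$ and $|T|$.
\end{itemize}
The component along $T$ of the bracket on $V$ is $y^*\wedge P^*+x^*\wedge Q^*$. Hence
\[ \Omega=\frac{2|T|^2}{|x|^2\ell^2},\qquad\Theta=\frac{2|X_m|^2}{|x|^2|T|^2},\qquad
|\det g|=\ell^4|T|^2\det g_\B . \]
It follows that $\M_1$ is parametrized by $(g_\B,\tau)$, with
\begin{equation}\label{M1}
|T|=\frac{\sqrt2\,|X_m|}{|x|},\qquad\ell=\frac{2|X_m|}{|x|^2}.
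\end{equation}
Since $[x,X_{m-1}]=0$, we have $[x,P']=Y_m$, and likewise $[y,Q']=X_m$. On $\M_1$, these
two brackets contribute to $F$ the amount
\begin{equation}\label{key}
\frac{2|X_m|^2}{|x|^2\ell^2}=\frac{|x|^2}2 .
\end{equation}

\medskip\noindent\textbf{Condition $(ii)$.}
Take $\tau=0$. Start with a product $g_\B$ such that $|x|=|z|=1$. For $t>0$, multiply the
lengths of the vectors of $\B$ of degree $k$ by $t^{k^2-2k+2}$, so that $|x|=t$ and
$|z|=t^2$. In an orthonormal basis, the structure constants of $\B$ with arguments of
degrees $i$ and $j$ are multiplied by $t^{2ij-2}$. So the brackets of $\B$ contribute
$1+O(t^4)$ to $F$ as $t\to0$. By \eqref{M1}, the brackets $[z,P]$ and $[z,Q]$ contribute
$2|X_m|^2/(|z|^2\ell^2)=\frac12$. The only other contribution is \eqref{key}. Therefore
\[ F=\frac32+\frac{t^2}2+O(t^4), \]
which is less than $2$ for small $t$.

\medskip\noindent\textbf{Condition $(iii)$.}
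Let $g$ range over $K_c$. By \eqref{key}, $|x|=|y|\leq2$. The algebra $\B$ has a basis of
iterated brackets of $x$ and $y$, so $g_\B$ is bounded by \eqref{HS}. The vector $X_m$ is
such a bracket, of length $2m+1$, so $|X_m|\leq2^m|x|^{2m+1}$. By \eqref{M1}, $|T|$ and
$\ell$ are bounded above. The inequality $\ell^4|T|^2\det g_\B\geq c$ now bounds
$\det g_\B$ away from zero. Hence $g_\B$ stays in a compact set of Euclidean products, and
in particular $|H_m|$ is bounded away from zero. Finally $[y,P']=T+\tau H_m$, so
\eqref{HS} gives $|\tau|\,|H_m|\leq\sqrt2\,|x|\,\ell$, and $\tau$ is bounded. Being closed
in $\M_1$, the set $K_c$ is compact.
\end{proof}

Taking for $\A$ a free nilpotent Lie algebra on two generators, we obtain a first
consequence.

\begin{co}\label{quot}
Every nilpotent Lie algebra with two generators is a quotient of an Einstein Lorentzian
nilpotent Lie algebra with positive scalar curvature.
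\end{co}

If $\A$ has a rational form containing $\xi$ and $\eta$, then $x,y,P,Q$ generate a rational
form of $\G(\A,m)$. This gives compact examples.

\begin{co}\label{dimpos}
In every dimension $n\geq19$ there is a compact Einstein Lorentzian nilmanifold with
positive scalar curvature.
\end{co}

\begin{proof}
Write $n=3m+5+2r$ with $m\geq4$ and $r\in\{0,1,2\}$. Let $\A$ have basis
$\xi,\eta_0,\ldots,\eta_{r+2}$, with $\eta=\eta_0$ and nonzero brackets
$[\xi,\eta_j]=\eta_{j+1}$ for $j\leq r+1$. Then $(\A,m)$ is admissible. If $p,q\geq2$, then
$\B_{p,q}\simeq(\lo_m)_{p,q}$. Otherwise $\dim\B_{p,q}\leq1$, since this holds in the free
Lie algebra. So $\B$ differs from $\lo_m$ by one line in each of the bidegrees $(j,1)$ and
$(1,j)$, $3\leq j\leq r+2$. Hence $\dim\G(\A,m)=(3m+2)+2r+3=n$.
\end{proof}

The embedding theorem needs two more lemmas. Let $\n_N$ be the Lie algebra of strictly
upper triangular $N\times N$ matrices, with its usual basis $(E_{i,j})$. The first lemma
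adapts the two-generator embedding device of B.~H.~Neumann and H.~Neumann \cite{neumann}.

\begin{Le}\label{tri}
For every $N\geq2$, there is an admissible pair $(\A,m)$, defined over $\mathbb Q$, such
that $\B$ contains a subalgebra isomorphic to $\n_N$ over $\mathbb Q$.
\end{Le}

\begin{proof}
Consider $\R\xi\ltimes(\n_{2N-1}\otimes\R[t])$, where $\xi$ acts as $d/dt$. For
$1\leq i\leq N-1$, put $k_{2i-1}=3N-i$ and $k_{2i}=i$, and let
\[ \eta=\sum_{j=1}^{2N-2}E_{j,j+1}\otimes\frac{t^{k_j}}{k_j!}. \]
Give $\xi$ the bidegree $(1,0)$ and $E_{a,b}\otimes t^j$ the bidegree
$(k_a+\cdots+k_{b-1}-j,\,b-a)$. This is a Lie algebra grading by $\mathbb Z^2$, and $\eta$
has bidegree $(0,1)$. The subalgebra $\A$ generated by $\xi$ and $\eta$ has its bidegrees
in $\mathbb N^2$, so it is finite dimensional. Choose $m$ such that $(\A,m)$ is admissible,
and put
\[ w_i=[\ad_x^{3N-i}y,\ \ad_x^iy]\in\B,\qquad1\leq i\leq N-1 . \]

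The first component of $w_i$ is the bracket of the derivatives $\eta^{(3N-i)}$ and
$\eta^{(i)}$. The former involves only the matrices $E_{2a-1,2a}$ with $a\leq i$. Among the
$E_{j,j+1}$, such a matrix fails to commute only with $E_{2b,2b+1}$ for $b\in\{a-1,a\}$,
and $E_{2b,2b+1}$ occurs in $\eta^{(i)}$ only if $b\geq i$. So only $a=b=i$ contributes,
and the first component is $E_{2i-1,2i+1}\otimes1$.

The second component vanishes because $\ad_\eta^p\xi=0$ for $p\geq2N-1$. The third vanishes
because $\ad_{X_0}^3Y_0=0$. Hence the $w_i$ generate a copy of $\n_N$.
\end{proof}

The second lemma is a metric form of Ado's theorem, valid for any Euclidean product on the
target. Embeddings of this kind were studied by Jablonski, who embedded the Riemannian
$2$-step nilpotent groups in the solvable group of triangular matrices
\cite[Theorem 0.5]{jab}. To our recollection, Nikolayevsky extended that result to all
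steps, and we claim no novelty for the idea of the lemma.

\begin{Le}\label{ado}
For every $d\geq1$ there is an $N$ with the following property. Let $g$ be a Euclidean
product on $\n_N$, and let $\h$ be a nilpotent Lie algebra of dimension $d$ with a
Euclidean product $g_\h$. Then for every sufficiently large $t$ there is an injective
homomorphism $\Phi:\h\to\n_N$ with $\Phi^*g=t^4g_\h$.
\end{Le}

\begin{proof}
Let $I$ be the augmentation ideal of the enveloping algebra $U(\h)$. Since $\h$ has step at
most $d$, Birkhoff's theorem \cite{birkhoff} gives $\h\cap I^{d+1}=0$. The left module
$U(\h)/I^{d+1}$ has dimension at most $D=1+d+\cdots+d^d$. Adding a trivial module, we get a
representation $\rho$ of $\h$ on $W=\R^D$ by strictly upper triangular matrices. If $v$ is
the class of $1$, the map $a\mapsto\rho(a)v$ is injective. Identify $\h$ with $\R^d$ and
choose a linear map $L:W\to\R^d$ with $L\rho(a)v=a$ for all $a$.

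Put $N=d+D+1$. For $t>0$ and $A\in\mathrm{GL}_d(\R)$, define
\[ \Phi_{t,A}(a)=\begin{pmatrix}0&tAL\rho(a)&t^2Aa\\0&\rho(a)&t\rho(a)v\\0&0&0
\end{pmatrix}\in\n_N . \]
We have $\Phi_{t,A}(a)=\iota\circ\rho(a)\circ\pi$, where $\iota(w)=(tALw,w,0)$ and
$\pi(u,w,c)=w+tcv$. Since $\pi\circ\iota=\Id_W$, the map $\Phi_{t,A}$ is a homomorphism.
Its upper right block shows that it is injective.

The form $S(\delta,A)=(\delta^2\Phi_{1/\delta,A})^*g$ is polynomial in $(\delta,A)$. We
have $S(0,A)=g_0(A\,\cdot,A\,\cdot)$, where $g_0$ is the restriction of $g$ to the upper
right block $\R^d$. So $S(0,\cdot)$ is a submersion from $\mathrm{GL}_d(\R)$ onto the set
of Euclidean products on $\R^d$. By the implicit function theorem, the equation
$S(\delta,A)=g_\h$ has a solution $A$ for every small $\delta$. Take $\delta=1/t$.
\end{proof}

\begin{theo}\label{embed}
For every $d\geq1$, there is a simply connected nilpotent Lie group $G$, admitting a
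lattice, and a left invariant Lorentzian metric $g$ on $G$ with $\Ri=\Id$, such that the
following holds. Let $H$ be any simply connected nilpotent Lie group of dimension $d$, with
any left invariant Riemannian metric. Then, for every sufficiently large $\la$, the group
$H$ is isometrically isomorphic to a closed subgroup of $(G,\la^{-1}g)$.
\end{theo}

\begin{proof}
Take $N$ from Lemma \ref{ado} and $(\A,m)$ from Lemma \ref{tri}. Let $G$ be the group of
$\G(\A,m)$, and let $g$ be one half of the metric of Theorem \ref{main}. Then $\Ri=\Id$,
and $g$ is positive definite on $\n_N\subset\B$. Lemma \ref{ado}, with $t^4=\la$, gives an
isometric injective homomorphism from the Lie algebra of $H$ to $(\G(\A,m),\la^{-1}g)$. The
exponential maps of $H$ and $G$ are diffeomorphisms, so it integrates to an isomorphism
onto a closed subgroup. This isomorphism is isometric by left invariance.
\end{proof}

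\begin{co}\label{pi1}
Every finitely generated torsion-free nilpotent group is isomorphic to a subgroup of the
fundamental group of a compact Einstein Lorentzian nilmanifold with positive scalar
curvature.
\end{co}

\begin{proof}
For some $N$, such a group embeds in the group of upper unitriangular $N\times N$ integer
matrices \cite{hall}. The latter is generated by the $\exp E_{i,i+1}$. Take $(\A,m)$ from
Lemma \ref{tri}, and apply Malcev's theorem to an additive lattice of maximal rank in the
rational form of $\G(\A,m)$ which contains the vectors $w_i$.
\end{proof}

\section{Einstein Lorentzian nilpotent Lie algebras with negative scalar curvature}
\label{section5}

The solutions of this section are explicit. Fix integers $a,b\geq3$ and $h_1,h_2\geq0$, and
real numbers $\varphi,\psi\in(0,1)$. Put
\[ \delta_1=1+a+h_1-2\varphi+\psi,\qquad\delta_2=1+b+h_2-2\psi+\varphi,\qquad
\beta=1+\delta_1+\delta_2 . \]
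Let $\G$ be the Lorentzian vector space of dimension $5+a+b+2(h_1+h_2)$ with orthonormal
basis
\[ T,\ x,\ y,\ Z_1,\ Z_2,\ p_1,\ldots,p_a,\ q_1,\ldots,q_b,\quad
u_{k,j},\ v_{k,j}\quad(k=1,2,\ 1\leq j\leq h_k), \]
where $T$ is timelike. Write $p_{a+1}=Z_1$ and $q_{b+1}=Z_2$. The nonzero brackets are
\begin{equation}\label{model}
\begin{gathered}
{}[x,y]=\sqrt\beta\,T,\qquad[x,T]=\sqrt{\delta_1}\,Z_1,\qquad[y,T]=\sqrt{\delta_2}\,Z_2,\\
[y,p_1]=\sqrt{1-\varphi}\,p_2,\qquad
[y,p_i]=\sqrt{i-2\varphi}\,p_{i+1}\quad(2\leq i\leq a),\\
[x,q_1]=\sqrt{1-\psi}\,q_2,\qquad
[x,q_i]=\sqrt{i-2\psi}\,q_{i+1}\quad(2\leq i\leq b),\\
[p_1,p_2]=\sqrt\varphi\,Z_2,\qquad[q_1,q_2]=\sqrt\psi\,Z_1,\qquad[u_{k,j},v_{k,j}]=Z_k .
\end{gathered}
\end{equation}
We also put
\[ A=\frac{a(a-1)}2-2b-5-h_1-2h_2,\qquad B=\frac{b(b-1)}2-2a-5-2h_1-h_2 . \]

\begin{pr}\label{family}
The brackets \eqref{model} make $\G$ a nilpotent Lie algebra with a rational form. It
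satisfies $\Ri=-\frac12\Id$ if and only if
\begin{equation}\label{lin}
(2a-1)\varphi-3\psi=A,\qquad(2b-1)\psi-3\varphi=B .
\end{equation}
\end{pr}

\begin{proof}
Let $d$ be the antiderivation of $\Lambda\G^*$ dual to the bracket. The Jacobi identity
means that $d^2=0$ on $\G^*$. The image of $\G^*$ under $d$ lies in the span of the forms
\[ x^*\wedge y^*,\ \ x^*\wedge T^*,\ \ y^*\wedge T^*,\ \ y^*\wedge p_i^*,\ \
x^*\wedge q_j^*,\ \ p_1^*\wedge p_2^*,\ \ q_1^*\wedge q_2^*,\ \ u_{k,l}^*\wedge v_{k,l}^*,\]
with $i\leq a$ and $j\leq b$. The forms $x^*,y^*,p_1^*,q_1^*,u_{k,l}^*,v_{k,l}^*$ are
closed. For $i,j\geq2$, the forms $dT^*$, $dp_i^*$ and $dq_j^*$ are multiples of
$x^*\wedge y^*$, $y^*\wedge p_{i-1}^*$ and $x^*\wedge q_{j-1}^*$. So each form in the list
is closed, and $\G$ is a Lie algebra. It is nilpotent, since the basis can be ordered so
that the value of each bracket comes after its two arguments.

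The basis is nice. The three brackets in the first line of \eqref{model} have weights
$-\beta$, $-\delta_1$ and $-\delta_2$. The weight of any other bracket is the square of its
coefficient. By Lemma \ref{nice}, the eigenvalues of $2\Ri$ are as follows:
\begin{align*}
u_{k,j},\ v_{k,j}&:\quad-1,\\
p_1&:\quad-(1-\varphi)-\varphi=-1,\\
p_2&:\quad(1-\varphi)-\varphi-(2-2\varphi)=-1,\\
p_i\ (3\leq i\leq a)&:\quad(i-1-2\varphi)-(i-2\varphi)=-1,\\
Z_1&:\quad(a-2\varphi)+\psi+h_1-\delta_1=-1,\\
T&:\quad-\beta+\delta_1+\delta_2=-1,\\
y&:\quad\beta+\delta_2-\tfrac{a(a+1)}2+(2a-1)\varphi=-1+(2a-1)\varphi-3\psi-A .
\end{align*}
The eigenvalues on $q_i$, $Z_2$ and $x$ are obtained by exchanging $(a,h_1,\varphi)$ and
$(b,h_2,\psi)$. This gives \eqref{lin}.

For the rational form, attach to each bracket $[e_i,e_j]=ce_k$ in \eqref{model} the vector
$e_k-e_i-e_j$. We claim that these vectors are linearly independent. A linear relation
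among them is a choice of real weights for which all the numbers $w_k^+-w_k^-$ vanish. Call
$\varphi'$ and $\psi'$ the weights of $[p_1,p_2]$ and $[q_1,q_2]$. As in the computation
above, the equations at $u_{k,j}$, $p_i$, $q_i$, $Z_k$ and $T$ express all the other
weights linearly in $\varphi'$ and $\psi'$. The equations at $y$ and $x$ then read
$(2a-1)\varphi'=3\psi'$ and $(2b-1)\psi'=3\varphi'$. So all the weights vanish, which
proves the claim. Taking logarithms, we can therefore rescale the basis vectors so that
every coefficient in \eqref{model} becomes $1$.
\end{proof}

\begin{theo}\label{neg}
In every dimension $n\geq19$ there is a compact Einstein Lorentzian nilmanifold with
negative scalar curvature.
\end{theo}

\begin{proof}
By Proposition \ref{family}, it suffices to find $a,b,h_1,h_2$ with
$n=5+a+b+2(h_1+h_2)$ such that the solution of \eqref{lin} lies in $(0,1)^2$. The inverse
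of the matrix of \eqref{lin} has positive entries, and $\varphi=\psi=1$ corresponds to the
right hand side $(2a-4,2b-4)$. So it is enough that
\begin{equation}\label{box}
0\leq A\leq2a-4,\qquad0\leq B\leq2b-4,\qquad0<A+B<2a+2b-8 .
\end{equation}

Choose $\nu\in\{0,1\}$ with $n-\nu$ odd. For an integer $a$, put
\[ b=a+\nu,\qquad h=\frac{n-5-a-b}2,\qquad S(a)=\frac{a(a-5)}2+\frac{b(b-5)}2-10-3h . \]
We have $S(a)-S(a-1)=a+b-3$ and $S(6)<0$. The integer $h$ vanishes for some $a\geq7$, and
for that value $S(a)\geq4$. Let $a\geq7$ be the least integer with $S(a)\geq1$. Then
$h\geq0$ and $1\leq S(a)\leq a+b-3$. For any splitting $h=h_1+h_2$,
\[ A+B=S(a),\qquad B-A=\nu(a+2)+h_2-h_1 . \]
In particular, the last condition in \eqref{box} holds. There are two cases.

\begin{itemize}
\item Suppose that $\nu=0$ or $h\geq a+1$. We can split $h$ so that $|B-A|\leq1$. Then $A$
and $B$ lie between $0$ and $a$, and \eqref{box} holds.
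\item Suppose that $\nu=1$ and $h\leq a$. Take $h_1=h$ and $h_2=0$, so that
$B>A=\frac{a(a-5)}2-7-h$. If $A\geq0$, then $A\leq a-1$ and $B\leq S(a)\leq2b-4$, and
\eqref{box} holds. This is always the case for $a\geq9$. For $a=7$ we have $A=-h$ and
$S(a)=9-3h$. For $a=8$ we have $A=5-h$ and $S(a)=20-3h$. So $A<0$ only if $(a,h)$ is
$(7,1)$, $(7,2)$ or $(8,6)$.
\end{itemize}
The remaining dimensions are $22$, $24$ and $34$. They are covered by Table \ref{tab}.
\end{proof}

\begin{exem}\leavevmode
\begin{enumerate}
\item \emph{Negative scalar curvature in dimension $19$.} Take the first line of Table
\ref{tab} and multiply the bracket by $\sqrt5$. We obtain the orthonormal basis
$T,x,y,p_1,\ldots,p_8,q_1,\ldots,q_8$, with $T$ timelike, and the brackets
\begin{gather*}
{}[x,y]=\sqrt{83}\,T,\qquad[x,T]=\sqrt{39}\,p_8,\qquad[y,T]=\sqrt{39}\,q_8,\\
[y,p_1]=2p_2,\qquad[x,q_1]=2q_2,\qquad[p_1,p_2]=q_8,\qquad[q_1,q_2]=p_8,\\
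[y,p_i]=\sqrt{5i-2}\,p_{i+1},\qquad[x,q_i]=\sqrt{5i-2}\,q_{i+1}\qquad(2\leq i\leq7).
\end{gather*}
Here $\Ri=-\frac52\Id$.

\item \emph{Positive scalar curvature in dimension $11$.} The smallest Lie algebra covered
by Theorem \ref{main} is $\G(0,2)$. It is $\lo_2\oplus\R P\oplus\R Q\oplus\R T$, with the
brackets \eqref{hom} and \eqref{inhom} for $m=2$, $x=X_0$, $y=Y_0$ and $z=H_1$.
\end{enumerate}
\end{exem}

\begin{rem}
We do not know the least dimension in which $\la<0$ occurs, nor whether Theorem
\ref{embed} has an analogue with $\la\leq0$.
\end{rem}

\begin{table}[!htbp]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$n$&$(a,b,h_1,h_2)$&$(A,B)$&$(\varphi,\psi)$\\ \hline
$19$&$(7,7,0,0)$&$(2,2)$&$(1/5,\ 1/5)$\\ \hline
$22$&$(7,8,1,0)$&$(-1,7)$&$(1/31,\ 44/93)$\\ \hline
$24$&$(8,9,1,0)$&$(4,13)$&$(107/246,\ 69/82)$\\ \hline
$34$&$(9,10,5,0)$&$(6,12)$&$(75/157,\ 111/157)$\\ \hline
\end{tabular}
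\caption{Solutions of \eqref{lin} in dimension $19$ and in the three remaining dimensions}
\label{tab}
\end{table}

\end{document}
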